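\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\cal A}}
\def\LL{{\cal L}}
\def\Pe{{\rm Pe}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The limits of scalar transport in compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A compressible periodic flow can deplete or enhance the diffusion of a scalar, and can carry it ballistically even when the average velocity is zero. The largest possible size of these effects is determined. The flows may depend on time and are constrained only by a bound on the speed or, more generally, on the longitudinal velocity increments. In any dimension $d$ and for any lattice of periods, the Arrhenius exponents of the smallest and of the largest effective diffusivity are calculated exactly. They are fixed by a shortest period and by the percolation radius of the voids of the lattice. For speed at most $U$, a cubic cell of side $L$ and $\Pe=UL/\kappa$, the ratio of effective to molecular diffusivity ranges from $\exp(-\Pe/2)$ to $\exp(\sqrt{d-1}\,\Pe/4)$, up to subexponential factors. Both extremes are reached by potential flow, static for the first and slowly varying for the second. The lower bound is explicit at all P\'eclet numbers, does not involve $d$, and is sharp within a factor two along the axes of a rectangular cell. In one dimension the minimum is found exactly and the maximum tends to $UL/4$. The largest ballistic velocity along an axis is also obtained for $d\ge2$. In the plane it is $U(1-8\pi^2/\Pe^2+\ldots)$.
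\end{abstract}

\section{Introduction}

The transport coefficients of a heterogeneous medium depend on every detail of its microstructure, and such detail is seldom available. Much of the theory of effective properties is therefore concerned with bounds. Given only coarse information, one asks how large and how small a coefficient can be, and which structures reach the extremes. For a scalar advected by a periodic incompressible flow the answer is classical. The effective diffusivity is never smaller than the molecular diffusivity $\kappa$, their ratio grows at most as the square of the P\'eclet number, and parallel flows have this growth \cite{AM,BCVV}.

Compressibility changes the picture, as Vergassola and Avellaneda showed in Ref.~\cite{VA}. They found that a flow with zero average can carry the scalar at a ballistic velocity $V_b$, and they proved that static potential flow always depletes diffusion. For time-dependent potential flow and for generic compressible flow they gave examples of both depletion and enhancement, and concluded that the outcome depends on the particular flow. How large these effects can be was not determined. Later work has supplied general formulae for the coefficients \cite{Pav,GD,Frydel} and mechanisms of strong enhancement. These include the repeated splitting of a cloud of particles on a potential barrier \cite{GDH,SRHP}, and rare switching between attractors with different velocities, which leads to an Arrhenius growth \cite{SEER}. General inequalities are known too. The diffusivity is bounded below in terms of the mobility \cite{DS}, and above in terms of the entropy production and of a spectral gap \cite{VDS}. For Markov chains, a lower bound follows from a minorization of the transition kernel \cite{IN}. All of these require further information on the particle dynamics. Sharp results in terms of a bound on the drift alone exist for eigenvalues \cite{CW,AC,HNR} but, to our knowledge, not for the effective diffusivity of compressible flow.

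We determine here the range of the effective diffusivity over all periodic flows of given amplitude. The simplest instance is a cubic cell of side $L$ in dimension $d$, with $|v|\le U$ and $\Pe=UL/\kappa$. The effective diffusivity $K$ in any direction then satisfies
\be
\label{cubic}
e^{-\Pe/2+o(\Pe)}\;\le\;\frac{K}{\kappa}\;\le\;e^{\sqrt{d-1}\,\Pe/4+o(\Pe)},
\ee
and neither exponent can be improved. Two facts which complete the depletion theorem of Ref.~\cite{VA} come out of the analysis. First, static potential flows are essentially the best traps. Along an axis of the cell, time dependence and a solenoidal component together cannot gain more than a factor two over a static sawtooth potential, at any P\'eclet number. Second, the theorem fails as badly as possible once the potential is allowed to move. Slowly varying potential flows reach the largest exponent available to any flow. We also find how close the ballistic velocity of a flow with zero average can come to $U$.

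Section~\ref{s:formul} contains the definitions, the main statements and a heuristic argument. The bounds are proved in Section~\ref{s:two}, and flows which saturate them are constructed in Section~\ref{s:examples}. Finer results in one dimension are derived in Section~\ref{s:oned}, and the ballistic velocity is treated in Section~\ref{s:ball}. Two appendices follow the conclusions.

\section{Formulation and heuristics}
\label{s:formul}

A particle starts from a given point of $\mathbb R^d$ and obeys
\be
dX_t=v(X_t,t)\,dt+\sqrt{2\kappa}\,dW_t ,
\ee
where $W$ is a standard Brownian motion. The flow $v$ is smooth and periodic in space with respect to a lattice $\Lambda$. It is steady, or periodic in time with an arbitrary period. The average over space and time is denoted by $\av{\cdot}$. The forward and backward operators
\be
\A f=\partial_tf+\nabla\cdot(vf)-\kappa\Delta f,\qquad
\LL f=\partial_tf+v\cdot\nabla f+\kappa\Delta f
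\ee
satisfy $\av{f_1\A f_2}=-\av{f_2\LL f_1}$ on periodic functions.

We use the following standard facts (see Refs.~\cite{BLP,Pav}). The periodic solutions of $\A m=0$ are the multiples of one positive function $m$, which has unit spatial mean at every time. Any density on the cell with the same mean relaxes to $m$. The ballistic velocity is $V_b=\av{mv}$. For a unit vector $\xi$, the equation
\be
\label{cell}
\LL\chi=-\xi\cdot(v-V_b)
\ee
has a periodic solution, unique up to a constant. The effective diffusivity in the direction $\xi$ is
\be
\label{K}
K\equiv\xi\cdot\kappa^E\xi=\lim_{t\to\infty}\frac{\Var(\xi\cdot X_t)}{2t}
=\kappa\av{m\,|\xi+\nabla\chi|^2}.
\ee

The amplitude of the flow is limited through its longitudinal increments:
\be
\label{incr}
\bigl(v(y,t)-v(x,t)\bigr)\cdot\frac{y-x}{|y-x|}\le\omega(|y-x|)
\qquad\mbox{for all $x\ne y$ and all $t$}.
\ee
Here $\omega\ge0$ is any continuous, concave, nondecreasing function on $[0,\infty)$ which is not identically zero. The choice $\omega=2U$ covers all flows with $|v|\le U$. The choice $\omega=Sr$ is a bound on the rate of stretching, and $\omega\propto r^{1/3}$ is of Kolmogorov type. We write $K_{\min}$ and $K_{\max}$ for the infimum and the supremum of $K$ under (\ref{incr}), at fixed $\Lambda$, $\xi$ and $\kappa$. Every intermediate value occurs, since any flow can be scaled continuously to zero within the class. We also set
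\be
\label{T}
\Omega(r)=\int_0^r\omega(s)\,ds,\qquad
T(R)=\frac1{4\kappa}\int_0^R ds\int_s^R e^{[\Omega(\sigma)-\Omega(s)]/4\kappa}\,d\sigma .
\ee

The lattice enters through two lengths. Let $\rho(z)$ be the distance from $z$ to $\Lambda$. A periodic open set is said to {\em percolate} if it contains a path from some point $z$ to $z+\ell$, with $\ell\in\Lambda$ and $\xi\cdot\ell\ne0$. Define
\be
r_-=\min\{|\ell|:\ \ell\in\Lambda,\ \xi\cdot\ell\neq0\},\qquad
r_+=\sup\{r>0:\ \{\rho>r\}\mbox{ percolates}\},
\ee
with $r_+=0$ in one dimension. For a rectangular cell with sides $L_1,\ldots,L_d$ and $\xi=e_1$ one has $r_-=L_1$ and $r_+=\frac12(L_2^2+\ldots+L_d^2)^{1/2}$. Indeed, a percolating path crosses a plane $z_1\in L_1\mathbb Z$, on which $\rho$ is at most this value, and $\rho$ is at least this value on the axis of the cell.

Our main results are the following. For every $\kappa>0$ and every nonzero $\ell\in\Lambda$,
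\be
\label{lower}
K_{\min}\ge\frac{(\xi\cdot\ell)^2}{8\,T(|\ell|)} .
\ee
For a rectangular cell, $\xi=e_1$ and $L=L_1$, and again for every $\kappa>0$,
\be
\label{two}
\frac{K_*}{2}\le K_{\min}\le K_*,\qquad
K_*\equiv\frac{\kappa L^2}{\int_0^Le^{\Omega/4\kappa}\,dr\,\int_0^Le^{-\Omega/4\kappa}\,dr}.
\ee
Finally, for every dimension, lattice and direction,
\be
\label{main}
\lim_{\kappa\to0}\kappa\log K_{\min}=-\frac{\Omega(r_-)}4,\qquad
\lim_{\kappa\to0}\kappa\log K_{\max}=\frac{\Omega(r_+)}4 .
\ee
These statements remain true if only parity-invariant potential flows are admitted. For $\omega=2U$ they remain true if we also require $|v|\le U$. A cubic cell has $r_-=L$ and $r_+=\sqrt{d-1}\,L/2$ for every $\xi$, which gives (\ref{cubic}).

A heuristic argument explains the two lengths. Drive two particles by noises which are mirror images of each other. Their distance diffuses with coefficient $4\kappa$, and the flow increases it at a rate no larger than $\omega$. The flow can therefore keep them apart at distance $r$ for a time of order $e^{\Omega(r)/4\kappa}$ at most. To suppress diffusion, it must keep a particle away from a periodic image of its twin, at distance $r_-$. To enhance diffusion, it must let one particle travel very far relative to the other without ever meeting one of its images. The separation then has to thread through the voids of the lattice, and the narrowest passage is at distance $r_+$ from a lattice point.

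\section{Two-particle theory for the dispersion}
\label{s:two}

We now prove the bounds. They will be obtained at finite times, and periodicity in time plays no role in this Section. They thus apply to each realization of any smooth flow in a periodic box which obeys (\ref{incr}).

\subsection{A maximum principle}

The tool is the mirror coupling of Lindvall and Rogers \cite{LR}, in the analytic form used by Andrews and Clutterbuck \cite{AC}, where conditions like (\ref{incr}) appear (see also Ref.~\cite{CW}). In those works it controls relaxation rates. The functions to which we apply it, (\ref{Z1}) and (\ref{Z2}) below, are designed to detect winding around the torus.

For $0\le r\le R$, let $\tau_R(r)$ be the double integral in (\ref{T}), prefactor included, with $s$ restricted to $[0,r]$. For $r\ge R$ let $\tau_R(r)=T(R)$. This function is $C^1$ and nondecreasing, vanishes at the origin, and satisfies
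\be
4\kappa\tau_R''+\omega\,\tau_R'=-1\qquad(0<r\le R).
\ee
At $r=R$ the second derivative is taken from the left.

At a pair of points $x\ne y$, complete $n=(y-x)/|y-x|$ to an orthonormal basis $n,n_2,\ldots,n_d$. With this basis frozen, define
\begin{multline}
\LL_2=\partial_t+v(x,t)\cdot\nabla_x+v(y,t)\cdot\nabla_y\\
+\kappa\,(n\cdot\nabla_y-n\cdot\nabla_x)^2
+\kappa\sum_{i\ge2}(n_i\cdot\nabla_y+n_i\cdot\nabla_x)^2 .
\end{multline}
On functions of $(x,t)$ alone, or of $(y,t)$ alone, $\LL_2$ reduces to $\LL$. By (\ref{incr}),
\be
\label{Ltau}
\LL_2\,\tau_R(|y-x|)\le-1\quad\mbox{if } |y-x|\le R,\qquad
\LL_2\,\tau_R(|y-x|)=0\quad\mbox{otherwise}.
\ee
Suppose that $Z(x,y,t)$ has its minimum over $\mathbb R^{2d}\times[0,t_1]$ at a point with $x\ne y$ and $t<t_1$. There the spatial gradient vanishes, while $\partial_tZ$ and the second directional derivatives are nonnegative. Hence
\be
\label{maxp}
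\LL_2Z\ge0
\ee
at that point. This also holds if $Z$ is only $C^1$ with one-sided second derivatives, which takes care of $|y-x|=R$.

Fix a final time $t_1$. Let $u(x,t)$ and $g(x,t)$ be the mean and the variance of $\xi\cdot X_{t_1}$ given $X_t=x$. The backward equation for the first two moments gives
\be
\label{ug}
\LL u=0,\qquad \LL g=-2\kappa|\nabla u|^2 .
\ee
The functions $g$ and $h=u-\xi\cdot x$ are periodic in $x$ and vanish at $t=t_1$.

\subsection{The limit to depletion}

We show that, for every starting point, time $t_1$ and nonzero period $\ell$,
\be
\label{finite}
\Var(\xi\cdot X_{t_1})\ge\frac{(\xi\cdot\ell)^2}{4}\left(\frac{t_1}{T(|\ell|)}-1\right).
\ee
Put $a=\xi\cdot\ell$, which we may suppose nonzero, and $R=|\ell|$. Choose constants $0<c'<c<a^2/(2T(R))$ and consider
\be
\label{Z1}
Z=g(x,t)+g(y,t)+\frac12\bigl(u(y,t)-u(x,t)-a\bigr)^2+c\,\tau_R(|y-x|)-c'(t_1-t).
\ee
The square vanishes when $y=x+\ell$. If $x_0$ minimizes $g(\cdot,t)$, we therefore have
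\[
Z(x_0,x_0+\ell,t)=2\min g(\cdot,t)+c\,T(R)-c'(t_1-t).
\]
At the same time $t$, no pair with $|y-x|\ge R$ gives a smaller value. Every pair with $x=y$ gives a strictly larger one, because $a^2/2>c\,T(R)$. Since $Z$ is invariant under a common lattice translation of $x$ and $y$, it attains its global minimum at a point with $0<|y-x|\le R$.

Suppose that $t<t_1$ at this point. Let $p=\nabla u(x,t)$ and $q=\nabla u(y,t)$, and let $\hat p$ be $p$ with its $n$-component reversed. Equations (\ref{Ltau}) and (\ref{ug}) give
\be
\LL_2Z\le-2\kappa|p|^2-2\kappa|q|^2+\kappa|q-\hat p|^2-c+c'\le c'-c<0,
\ee
which contradicts (\ref{maxp}). The minimum is thus at $t=t_1$, where $Z\ge0$. Evaluating $Z$ at $(x,x+\ell,0)$ gives $2g(x,0)\ge c't_1-c\,T(R)$. Letting $c$ and $c'$ tend to $a^2/(2T(R))$ proves (\ref{finite}), and hence (\ref{lower}).

For $|v|\le U$ and a period $L$ along $\xi$, the bound reads
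\be
\frac K\kappa\ge\frac{\Pe^2/8}{e^{\Pe/2}-1-\Pe/2}.
\ee
Neither the dimension nor the other periods appear. In general (\ref{T}) gives
\be
\label{Tbound}
T(R)\le\frac{R^2}{8\kappa}\,e^{\Omega(R)/4\kappa},
\ee
so that $\liminf\kappa\log K_{\min}\ge-\Omega(r_-)/4$.

\subsection{The limit to enhancement}
\label{s:upper}

We next show that for every $R>r_+$ there is a constant $C$, depending only on $\Lambda$, $\xi$, $\omega$ and $R$, such that
\be
\label{upper}
\Var(\xi\cdot X_{t_1})\le \frac C\kappa\,e^{\Omega(R)/4\kappa}\,t_1
\qquad(\kappa\le1,\ t_1>0).
\ee

Periodicity turns (\ref{incr}) into a bound on the whole increment $b=v(y,t)-v(x,t)$. Let $\rho_0=\max\rho$. If $b\neq0$, shift $y$ by a period so that $z=y-x$ lies within $\rho_0$ of $2\rho_0b/|b|$. Then $b\cdot z\ge\rho_0|b|$ and $|z|\le3\rho_0$, whence $|b|\le B\equiv3\omega(3\rho_0)$.

The closed set $\{\rho\ge R\}$ lies in a periodic open set which does not percolate. Appendix~A then provides a smooth function $\theta$ such that $\theta(z)-\xi\cdot z$ is periodic, $\theta(0)=0$, and $\nabla\theta=0$ near $\{\rho\ge R\}$. Put
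\[
C_0=\max|\theta(z)-\xi\cdot z|,\qquad C_1=B\max|\nabla\theta|+4\max\|\nabla\nabla\theta\|,
\]
and, for $\epsilon>0$,
\be
\label{Z2}
Z=u(x,t)-u(y,t)+\theta(y-x)+C_1\tau_R\bigl(\rho(y-x)\bigr)+\epsilon(t_1-t).
\ee
This function is periodic in $x$ and in $y$ separately, so it attains its minimum. Suppose that this happens at a point with $t<t_1$ and $y-x\notin\Lambda$. Shift $y$ so that $\rho(y-x)=|y-x|$ there. Replacing $\rho(y-x)$ by $|y-x|$ in (\ref{Z2}) can only increase $Z$ and does not change it at this point, which is therefore still a minimum. The quantity
\[
\LL_2\,\theta(y-x)=b\cdot\nabla\theta+4\kappa\,(n\cdot\nabla)^2\theta
\]
is at most $C_1$, and it vanishes at our point if $|y-x|\ge R$. In either case (\ref{Ltau}) gives $\LL_2Z\le-\epsilon$, contradicting (\ref{maxp}). The minimum is thus at $t=t_1$ or at $y-x\in\Lambda$, and in both cases $Z\ge-C_0$. Letting $\epsilon\to0$, we find that for all $x$, $y$ and $t$
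\be
h(y,t)-h(x,t)\le A\equiv2C_0+C_1T(R).
\ee

It remains to pass from $h$ to the dispersion while keeping the bound linear in $A$. Since $\LL h=-\xi\cdot v$, It\^o's formula gives, along the trajectory,
\be
\label{GK}
\frac12\frac d{dt}\Var\,h=\kappa\,E|\nabla h|^2-\Cov(\xi\cdot v,\,h).
\ee
The variance of $h(X_t,t)$ is zero at $t=0$ and at $t=t_1$, and the covariance is at most $AB$. Hence $\kappa\int_0^{t_1}E|\nabla h|^2dt\le ABt_1$. By (\ref{ug}),
\be
\Var(\xi\cdot X_{t_1})=2\kappa\int_0^{t_1}E|\xi+\nabla h|^2\,dt\le4(\kappa+AB)\,t_1 .
\ee
Together with (\ref{Tbound}) this proves (\ref{upper}). Letting $R$ decrease to $r_+$ yields $\limsup\kappa\log K_{\max}\le\Omega(r_+)/4$.

\section{Examples of extremal flows}
\label{s:examples}

The examples of this Section complete the proof of (\ref{two}) and (\ref{main}). They are built from the functions
\be
\label{trap}
\psi_\Sigma(x)=\tfrac14\,\Omega\bigl(2\,{\rm dist}(x,\Sigma)\bigr),
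\ee
where $\Sigma$ is a nonempty closed periodic set. By a {\em smoothing} we mean convolution with a smooth, even probability density of small support. It is shown in Appendix~A that the gradient of any smoothing of $\psi_\Sigma$ satisfies (\ref{incr}), and that its length is at most $U$ when $\omega=2U$.

For a static flow $v=\nabla\psi$ one has $m\propto e^{\psi/\kappa}$ and $V_b=0$ \cite{VA}. Equation (\ref{cell}) becomes $\nabla\cdot[m(\xi+\nabla\chi)]=0$, so that (\ref{K}) is a minimum over periodic functions:
\be
\label{var}
K=\kappa\,\min_\chi\av{e^{\psi/\kappa}|\xi+\nabla\chi|^2}\big/\av{e^{\psi/\kappa}} .
\ee

\subsection{A sawtooth potential}
\label{s:saw}

Take a rectangular cell, $\xi=e_1$, $L=L_1$ and $\Sigma=\{x_1\in L\mathbb Z\}$. For a potential which depends on $x_1$ alone, (\ref{var}) reduces to $K=\kappa/(\av{e^{\psi/\kappa}}\av{e^{-\psi/\kappa}})$ \cite{LJ,VA}. As the smoothing of $\psi_\Sigma$ is removed, this tends to $K_*$. On the other hand, extending the integration in (\ref{T}) to the whole square gives $4\kappa T(L)\le\kappa L^2/K_*$. The right-hand side of (\ref{lower}) with $\ell=Le_1$ is therefore at least $K_*/2$, and (\ref{two}) follows. For $\omega=2U$ the potential is a symmetric sawtooth and
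\be
K_*=\kappa\,\frac{(\Pe/4)^2}{\sinh^2(\Pe/4)} .
\ee

\subsection{Static traps on a general lattice}

The set $G=\{\rho<r_-/2\}$ does not percolate. It is a union of open balls centered on $\Lambda$, and two of them can intersect only if their centers have the same $\xi$-component. Fix $0<r<r_-$ and $\Sigma=\{\rho\ge r/2\}$. Let $\psi$ be a smoothing of $\psi_\Sigma$ whose support lies in $G$. By Appendix~A there is a smooth $\theta$, with $\theta-\xi\cdot x$ periodic, whose gradient vanishes on this support. The trial function $\chi=\theta-\xi\cdot x$ in (\ref{var}) gives
\be
K\le\kappa\,\av{|\nabla\theta|^2}\big/\av{e^{\psi/\kappa}}=e^{-(\max\psi+o(1))/\kappa}.
\ee
Since $\psi_\Sigma(0)\ge\Omega(r)/4$, it is enough to refine the smoothing and to let $r\to r_-$. The first limit in (\ref{main}) is proved.

\subsection{Slowly varying potential flow}
\label{s:moving}

In one dimension $r_+=0$, and $v=0$ already gives the second limit in (\ref{main}). For $d\ge2$ we use two families of traps which move in opposite directions and never touch.

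Fix $0<r<r_+$ and a small $\eta>0$. Extending a percolating path periodically and smoothing it, we get a smooth curve $\gamma$ with
\be
\gamma(s+1)=\gamma(s)+\ell,\qquad \ell\in\Lambda,\qquad\xi\cdot\ell>0,\qquad \min_s\rho(\gamma(s))>r .
\ee
Let $\Sigma=\{\rho\ge r/2\}$ and let $\psi_0$ be a smoothing of $\psi_\Sigma$. If the smoothing is fine enough, the two functions $\psi_0(x\mp\gamma(s)/2)$ have disjoint supports for all $s$. Their sum is again a smoothing of a function (\ref{trap}) (Appendix~A), so its gradient obeys (\ref{incr}).

Let $D$ be a small ball around a maximum point of $\psi_0$, on which $\psi_0>0$. Let $\beta\ge0$ be smooth, periodic, supported in $D+\Lambda$ and positive at that point. Put
\be
\psi=(1-2\eta)\psi_0+\beta,\qquad \psi_\pm(x,s)=\psi(\pm x-\gamma(s)/2),\qquad H=\max\psi .
\ee
The bump ensures that $\psi\le H-c_0$ outside $D+\Lambda$, for some $c_0>0$. Because $\omega(\sigma)\ge\omega(1)\min(\sigma,1)$, any velocity field with small enough $C^1$ norm satisfies (\ref{incr}) with $\eta\omega$ in place of $\omega$. We take $\beta$ so small that the gradient of the two bumps has this property. None of these objects depends on $\kappa$. Below, $C$ denotes constants independent of $\kappa$ and $s$.

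Define
\be
F_\pm=e^{\psi_\pm/\kappa}-1,\qquad M=e^{(\psi_++\psi_-)/\kappa}=1+F_++F_- .
\ee
We correct the flow so that $M$ is an exact solution, a device familiar from free energy calculations \cite{VJ}. We have $\partial_sM=-\nabla\cdot(Mw)$, where $w=\gamma'(F_+-F_-)/(2M)$ satisfies $|w|\le C$. For each $s$, let $\varphi$ be the periodic solution with zero mean of
\be
\label{escort}
\nabla\cdot(M\nabla\varphi)=\nabla\cdot(Mw)=-\partial_sM .
\ee
Although the contrast of $M$ is exponentially large, Appendix~B shows that
\be
\label{poly}
\|\varphi(\cdot,s)\|_{C^2}\le C\kappa^{-2d-1}.
\ee
Our flow is
\be
\label{slow}
v=\nabla(\psi_++\psi_-+\epsilon\varphi),\qquad s=\epsilon t,\qquad\epsilon=\kappa^{2d+2}.
\ee
It is potential, odd in $x$, and has period $2$ in $s$. For small $\kappa$ it satisfies (\ref{incr}), and it can be taken to satisfy $|v|\le U$ if $\omega=2U$. By (\ref{escort}), $\A M=0$. Therefore
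\be
\label{mlow}
m=M/\av M\ge1/\av M,\qquad V_b=0 .
\ee

We now test (\ref{cell}) against the population $F_+$ of one family of traps. Near the support of $F_+$ we have $F_+=M-1$, so $\A F_+=-\nabla\cdot v$ there. Elsewhere $\A F_+=0$. Thus $|\A F_+|\le C$, although $F_+$ is exponentially large. Moreover $\A F_+$ has zero spatial mean at each time. Using the Poincar\'e inequality, then $\av{|\nabla\chi|^2}\le\av{|\xi+\nabla\chi|^2}$ with (\ref{K}) and (\ref{mlow}), we obtain
\be
\label{test}
\av{F_+\,\xi\cdot v}=\av{\chi\,\A F_+}\le C\av{|\nabla\chi|^2}^{1/2}\le C\bigl(\av MK/\kappa\bigr)^{1/2}.
\ee

The left-hand side equals $\epsilon\av{F_+\,\xi\cdot\nabla\varphi}$, since $F_+\nabla\psi_-=0$ and $F_+\nabla\psi_+$ is the gradient of a periodic function. To evaluate it, consider the flux relative to the traps, $J=F_+(\nabla\varphi-\gamma'/2)$. Its divergence is $\nabla\cdot(F_+\nabla\varphi)+\partial_sF_+$. By (\ref{escort}) this equals $-\Delta\varphi$ near the support of $F_+$, and it is zero elsewhere. Choose a smooth periodic function whose gradient is $\xi$ on $D$, and let $\zeta$ be its translate by $\gamma(s)/2$. Then
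\be
\av{\xi\cdot J}=\av{(\xi-\nabla\zeta)\cdot J}-\av{\zeta\,\nabla\cdot J}
=O\bigl(\kappa^{-2d-1}e^{(H-c_0)/\kappa}\bigr).
\ee
This is negligible compared with $\av{F_+}=e^{(H+o(1))/\kappa}$. The mean of $\gamma'$ is $\ell$, so
\be
\av{F_+\,\xi\cdot v}=\tfrac12\,\epsilon\,(\xi\cdot\ell)\,\av{F_+}\,(1+o(1)).
\ee
Inserting this in (\ref{test}), with $\av M=1+2\av{F_+}$, gives
\be
K\ge C^{-1}\kappa\,\epsilon^2\,\av{F_+}^2/\av M=e^{(H+o(1))/\kappa}.
\ee
Finally $H\ge(1-2\eta)\psi_0(0)$ and $\psi_\Sigma(0)\ge\Omega(r)/4$. Refining the smoothing and letting $\eta\to0$ and $r\to r_+$ proves the second limit in (\ref{main}).

\subsection{Steady channels}

The flow (\ref{slow}) depends on $\kappa$. For a rectangular cell and $\xi=e_1$, steady flows independent of $\kappa$ do as well if a solenoidal part is allowed. Construct $\psi_\pm$ as above in the variables $x_2,\ldots,x_d$, with the constant vector $\gamma=(L_2,\ldots,L_d)/2$. Its distance from the transverse lattice is $r_+$. For a small fixed $\epsilon$, the odd flow
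\be
v=\nabla(\psi_++\psi_-)+\epsilon\,(\psi_+-\psi_-)\,e_1
\ee
satisfies (\ref{incr}), (\ref{mlow}) and (\ref{test}). Now $\av{F_+v_1}=\epsilon\av{F_+\psi_+}\sim\epsilon H\av{F_+}$, and again $K\ge e^{(H+o(1))/\kappa}$.

\section{The one-dimensional case}
\label{s:oned}

In one dimension, with period $L$, the factor two in (\ref{two}) can be removed. For bounded speed, the maximum can also be found to leading order. Primes on $m$ and $\chi$ denote $x$-derivatives.

\subsection{The exact minimum}

We prove that $K_{\min}=K_*$ for every $\kappa$ and $\omega$. By Section~\ref{s:saw}, only $K\ge K_*$ has to be shown. The method is a comparison of rearrangements, in the spirit of Ref.~\cite{Talenti}. For $\epsilon>0$, let $Q'(r)$ be proportional to $e^{(\Omega(r)+\epsilon r)/4\kappa}$, with $Q(0)=0$ and $Q(L)=L$. Then $4\kappa Q''=(\omega+\epsilon)Q'$. We claim that, for every time and every measurable subset $I$ of the circle,
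\be
\label{major}
\int_Im(x,t)\,dx\ge Q(|I|).
\ee

By approximation it suffices to treat unions of at most $k$ closed arcs, for each $k$. The difference of the two sides attains its minimum over such sets and over $t$. Suppose that the minimum is negative. Then $r=|I|$ lies strictly between $0$ and $L$. After merging arcs which touch and discarding isolated points, $I$ consists of $j\ge1$ disjoint arcs $[x_i,y_i]$. Moving one endpoint gives $m(x_i)=m(y_i)=Q'(r)$. Moving all of them outward gives, at second order,
\[
\sum_i\bigl[m'(y_i)-m'(x_i)\bigr]\ge4j^2Q''(r).
\]
The time derivative vanishes at the minimum. Since $v(y_i)-v(x_i)\le\omega(r)$, we get
\be
0=\sum_i\bigl[\kappa m'-vm\bigr]_{x_i}^{y_i}\ge j^2(\omega(r)+\epsilon)\,Q'(r)-j\,\omega(r)\,Q'(r)>0 .
\ee
This contradiction proves (\ref{major}).

Now let $\epsilon\to0$. The function $Q'$ is nondecreasing and has the same integral as $m(\cdot,t)$, so (\ref{major}) says that $Q'$ majorizes $m(\cdot,t)$. By the theorem of Hardy, Littlewood and P\'olya \cite{HLP}, the integral of any convex function of $m$ is then at most that of the same function of $Q'$. In particular
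\[
\av{1/m}\le\frac1L\int_0^L\frac{dr}{Q'(r)}=\frac{\kappa}{K_*}.
\]
Since $\av{1+\chi'}=1$, the Schwarz inequality in (\ref{K}) gives $K\ge\kappa/\av{1/m}\ge K_*$.

\subsection{The maximum}

For $|v|\le U$ we show that
\be
\label{onedmax}
\sqrt K\le\sqrt\kappa+\tfrac12\sqrt{UL},\qquad\qquad\lim_{\kappa\to0}\ \sup_{|v|\le U}K=\frac{UL}4 .
\ee

Differentiating (\ref{cell}) shows that $1+\chi'(x,-t)$ is the density $m$ of the flow $-v(x,-t)$, a duality which is also used in Ref.~\cite{Frydel}. In particular $1+\chi'>0$. At a given time, draw two independent points $x$, $y$ of the circle with density $m/L$. Represent them so that $r=y-x\in[0,L)$, and put $b=v(y)-v(x)$. Then $\chi(y)-\chi(x)=S-r$, where $S=\int_x^y(1+\chi')$ lies in $[0,L]$. Let $\overline E$ denote expectation followed by a time average. The identity (\ref{GK}) holds for $\chi$ as it does for $h$, and its average over a period is
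\be
\kappa\av{m\chi'^2}=\tfrac12\,\overline E\,[b\,(S-L/2)]+\tfrac12\,\overline E\,[b\,(L/2-r)] .
\ee
If $P$ is the distribution function of $v(x)$, then $E|b|=2\int_{-U}^UP(1-P)\le U$. The first term is thus at most $UL/4$. For the second, note that the periodic extension of $r(L-r)/2$ has second derivative $-1+L\delta(r)$. Its expectation is periodic in time, and the equation $\A m=0$ gives
\be
0=\overline E\,[b\,(L/2-r)]+2\kappa\bigl(\av{m^2}-1\bigr).
\ee
As $\av{m^2}\ge1$, the second term is not positive. Hence $\kappa\av{m\chi'^2}\le UL/4$, and the triangle inequality in (\ref{K}) proves the first part of (\ref{onedmax}).

The constant is reached by the splitting mechanism of Refs.~\cite{GDH,SRHP}. Take $v=\alpha(t)v_0(x)$. The smooth odd profile $v_0$ has the sign of $\sin(2\pi x/L)$, satisfies $|v_0|\le U$, and has modulus $U$ outside thin layers around $\frac L2\mathbb Z$. The smooth periodic factor $\alpha\in[-1,1]$ equals $1$ and $-1$ alternately, during phases of length $(1+\eta)L/2U$ separated by transitions of length $\eta L/2U$.

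During a phase, and until the particle reaches an attracting point, Tanaka's formula bounds its distance from the repelling points from below. The bound is $U$ times the time spent outside the layers, plus $\sqrt{2\kappa}$ times a Brownian motion. At fixed $\kappa$, the time spent in the layers tends to zero in probability with their width, uniformly in the starting point, by Girsanov's theorem. For small $\kappa$ and thin enough layers, an attracting point is therefore reached in each phase with probability at least $1-\eta$.

The attracting points belong alternately to $L\mathbb Z$ and to $\frac L2+L\mathbb Z$. By parity, $V_b=0$ and $\chi$ can be chosen odd, so that it vanishes at all these points. The martingale $X_t+\chi(X_t,t)$ thus changes by exactly $\pm L/2$ in each passage between neighboring points. Its increments between stopping times are orthogonal, and its mean square grows as $2Kt$. Two consecutive successful phases produce at least one passage, so
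\be
2K\ge\frac{L^2}4\,(1-2\eta)\,\frac{2U}{(1+2\eta)L}.
\ee
Letting $\eta\to0$ completes the proof of (\ref{onedmax}).

\section{The largest ballistic velocity}
\label{s:ball}

We turn to ballistic transport, in a rectangular cell with $d\ge2$. In this Section an overbar denotes the average over the cross-section, which is the torus of the variables $x_2,\ldots,x_d$. For $0<s\le1$, let $\lambda(s)$ be the infimum of the Rayleigh quotient $\overline{|\nabla f|^2}/\overline{f^2}$ over $H^1$ functions on the cross-section which are nonzero on a volume fraction at most $s$. Let $\mu$ be the value at $s=1/2$ of the convex envelope of $\lambda$. We show that, as $\kappa\to0$,
\be
\label{speed}
\sup\bigl\{(V_b)_1:\ |v|\le U,\ \av v=0\bigr\}=U-\bigl(2\mu+o(1)\bigr)\frac{\kappa^2}U .
\ee
In the plane, $\lambda(s)=\pi^2/(sL_2)^2$ for $s<1$ and $\lambda(1)=0$. The tangent at $s=1/2$ lies below the whole graph, so $\mu=4\pi^2/L_2^2$. The supremum is then $U(1-8\pi^2/\Pe^2+\ldots)$, with $\Pe=UL_2/\kappa$.

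We begin with the upper bound. Put $q=U-v_1$, so that $0\le q\le2U$ and $\av q=U$. The deficit is $\delta=U-(V_b)_1=\av{mq}$. Multiplying $\A m=0$ by $\log m$ and averaging gives $\kappa\av{|\nabla m|^2/m}=\av{(v-Ue_1)\cdot\nabla m}$. Since $|v-Ue_1|^2\le2Uq$, the Schwarz inequality yields
\be
\label{Fisher}
\av{|\nabla\sqrt m|^2}\le\frac{U\delta}{2\kappa^2}.
\ee
Averaging $\A m=0$ over the cross-section gives $(\partial_t+U\partial_1-\kappa\partial_1^2)\,\overline m=\partial_1\overline{mq}$. The $L^1$ norm of the derivative of the periodic heat kernel has time integral $C/\kappa$. By Duhamel's formula,
\be
\label{marg}
\av{|\overline m-1|}\le C\delta/\kappa .
\ee

Choose a supporting line, $\lambda(s)\ge\mu+\sigma(1/2-s)$. For every $\eta>0$ there is a constant $C_\eta$ such that
\be
\label{slice}
\overline{|\nabla f|^2}+C_\eta\,\overline{qf^2}\ge\Bigl[\mu-\eta+\sigma\,\frac{\overline q-U}{2U}\Bigr]\,\overline{f^2}
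\ee
for all functions $f$ and $0\le q\le2U$ on the cross-section. If not, there would be counterexamples $f_k$, $q_k$ for $C_\eta=k$, with $\overline{f_k^2}=1$. The $f_k$ are bounded in $H^1$ and $\overline{q_kf_k^2}\to0$. Along a subsequence, $f_k\to f$ weakly in $H^1$ and strongly in $L^2$, and $q_k\to q$ weakly-$*$ in $L^\infty$. Then $f$ vanishes where $q>0$, which is a fraction at least $\overline q/2U$ of the section. Hence $\overline{|\nabla f|^2}\ge\lambda(1-\overline q/2U)\ge\mu+\sigma(\overline q-U)/2U$. This contradicts the lower semicontinuity of the Dirichlet integral.

Apply (\ref{slice}) to $f=\sqrt m$ and average over $x_1$ and $t$. As $\av q=U$, we have $\av{(\overline q-U)\,\overline m}=\av{(\overline q-U)(\overline m-1)}$. With (\ref{Fisher}) and (\ref{marg}) we obtain
\be
\delta\left(\frac U{2\kappa^2}+\frac C\kappa+C_\eta\right)\ge\mu-\eta ,
\ee
which is the upper bound in (\ref{speed}).

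For the converse, the convex envelope is continuous at $1/2$ and is an infimum over combinations of two points. We can therefore find two smooth functions $f_1,f_2\ge0$ and weights $p_1+p_2=1$ with the following properties. The weighted mean of the Rayleigh quotients is at most $\mu+\eta$, and the weighted mean of the volume fractions of the supports is less than $1/2$. (To pass from an $H^1$ function $f$ to a smooth one, smooth $|f|$, subtract a small constant, take the positive part and smooth again.) Choose smooth functions $0\le b_i\le1$ which vanish on the support of $f_i$, with $p_1\overline{b_1}+p_2\overline{b_2}>1/2$. For $i=1,2$ and $0\le\alpha\le2U$, consider the steady flow with transverse and axial components
\be
v_\perp=\kappa\nabla\log(f_i^2+\kappa^3),\qquad v_1=\sqrt{U^2-|v_\perp|^2}-\alpha\,b_i .
\ee
A smooth nonnegative periodic function obeys $|\nabla f_i|\le C\sqrt{f_i}$, so that $|v_\perp|\le C\kappa^{1/4}$. For small $\kappa$ the flow is thus well defined, with $|v|\le U$. Its density is $m\propto f_i^2+\kappa^3$, and its deficit is
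\be
(1+o(1))\,\frac{\overline{m|v_\perp|^2}}{2U}+O(\kappa^3)
\le\frac{2\kappa^2}U\Bigl(\overline{|\nabla f_i|^2}\big/\overline{f_i^2}+o(1)\Bigr).
\ee
Alternate the two flows for times $p_1t_0$ and $p_2t_0$, joining them by smooth convex interpolation over unit times. The transverse velocity has zero mean. For large $t_0$, the mean of $v_1$ is positive at $\alpha=0$ and negative at $\alpha=2U$, so some $\alpha$ gives $\av v=0$. The density does not depend on $\alpha$, and it relaxes during each phase. As $t_0\to\infty$ at fixed $\kappa$, the deficit therefore approaches the weighted mean of the two steady values. This proves (\ref{speed}). In the plane one steady flow is enough, and it belongs to the class of flows depending on a single coordinate studied in Ref.~\cite{VA}.

\section{Conclusions}

Whether a compressible flow enhances or depletes diffusion depends on its structure, but the extent of either effect obeys a general law. The Arrhenius exponents (\ref{main}) involve only the bound on the velocity increments and two lengths of the lattice of periods. Potential flows suffice to reach both of them. The largest enhancement is of order $\Pe$ in one dimension, where particles cannot get around each other, and is exponential from two dimensions on. In the latter case a flow with zero average can also carry the scalar at nearly its top speed, with a relative deficit of order $\Pe^{-2}$.

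Some points are left open. We do not know whether the factor two in (\ref{two}) can be removed for $d\ge2$. The subexponential prefactor of $K_{\max}$ has not been determined for $d\ge2$. Flows which are random in space, with no period, are outside the scope of these results.

\section*{Appendices}
\appendix
\numberwithin{equation}{section}

\section{Some geometric constructions}

We first construct the function $\theta$. Let $G$ be a periodic open set which does not percolate, and let $G'\subset G$ be closed and periodic. Choose one connected component $G_0$ of $G$ in each class of lattice translates, and set $\theta_0=\xi\cdot\ell$ on $G_0+\ell$. This is unambiguous: if $G_0+\ell=G_0+\ell'$, the absence of percolation gives $\xi\cdot(\ell-\ell')=0$. The function $\theta_0$ is locally constant on $G$, and $\theta_0-\xi\cdot z$ is periodic. Take a smooth periodic cutoff $\zeta$, supported in $G$ and equal to one near $G'$. Then
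\be
\theta=\xi\cdot z+\zeta\,(\theta_0-\xi\cdot z)
\ee
is smooth, $\theta-\xi\cdot z$ is periodic, and $\nabla\theta=0$ near $G'$. Adding a constant gives $\theta(0)=0$.

We next check that the traps (\ref{trap}) satisfy (\ref{incr}). Every admissible $\omega$ can be written as
\be
\omega(r)=\omega(0)+c\,r+\int_{(0,\infty)}\min(r,s)\,\nu(ds),
\ee
with $c\ge0$ and the nonnegative measure $\nu=-\omega''$. Both (\ref{trap}) and (\ref{incr}) are linear in $\omega$, so each term can be treated separately. Note that $\psi_\Sigma$ is the infimum over $z\in\Sigma$ of the functions $\frac14\Omega(2|x-z|)$. For $\omega=\min(r,s)$, these have Hessian at most the identity and Lipschitz constant $s/2$. Both properties, the first understood as semiconcavity, are preserved by infima and by smoothing. The first bounds the longitudinal increments of the gradient by $r$, and the second bounds them by $s$. For $\omega=r$ only the Hessian bound is needed. For $\omega=2U$ the Lipschitz constant is $U$, which also gives $|v|\le U$.

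Finally, suppose that $\Sigma_1$ and $\Sigma_2$ have disjoint complements. For $x\notin\Sigma_1$, a nearest point of $\Sigma_1$ lies on the boundary of the complement of $\Sigma_1$, and therefore belongs to $\Sigma_2$. The same holds with the indices exchanged. Hence $\psi_{\Sigma_1}+\psi_{\Sigma_2}=\psi_{\Sigma_1\cap\Sigma_2}$, as used in Section~\ref{s:moving}.

\section{An elliptic estimate at large contrast}

This Appendix proves (\ref{poly}). The function $\kappa\log M=\psi_++\psi_-$ is smooth and independent of $\kappa$. On a ball of radius $\kappa$, $M$ therefore varies by a bounded factor. After rescaling such a ball to unit size, the coefficients of $\Delta+\nabla\log M\cdot\nabla$ and all their derivatives are bounded. The standard interior estimates \cite{GT} then hold with uniform constants.

Let $f$ be a smooth function on the torus, with zero mean and $|f|\le1$, and solve $\nabla\cdot(M\nabla\Phi)=f$. Let $j$ be the maximum of the flux $M|\nabla\Phi|$. Denote by $x_0$ a point where it is attained, by $M_0$ the value of $M$ there, and by $B_0$ the ball of radius $\kappa$ around $x_0$. The oscillation of $\Phi$ on $B_0$ is at most $C\kappa j/M_0$. Test the equation against $\Phi$ truncated to its range of values on $B_0$. This gives
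\be
\int_{B_0}M|\nabla\Phi|^2\le\|f\|_{L^1}\,\mathop{\rm osc}_{B_0}\Phi\le\frac{C\kappa j}{M_0}.
\ee
The interior gradient estimate then yields
\be
\frac{j^2}{M_0^2}=|\nabla\Phi(x_0)|^2\le\frac C{\kappa^d}\int_{B_0}|\nabla\Phi|^2+\frac{C\kappa^2}{M_0^2}
\le\frac{C}{M_0^2}\bigl(\kappa^{1-d}j+\kappa^2\bigr).
\ee
The factor $M_0$ drops out, and $j\le C\kappa^{1-d}$ for small $\kappa$. By (\ref{escort}),
\be
\int f\varphi=-\int M\nabla\Phi\cdot\nabla\varphi=-\int M\nabla\Phi\cdot w\le C\kappa^{1-d}.
\ee
Since $\varphi$ has zero mean and $f$ is arbitrary, $\|\varphi\|_{L^1}\le C\kappa^{1-d}$. Lastly, $\Delta\varphi+\nabla\log M\cdot\nabla\varphi=-\partial_s\log M$, and the right-hand side is $1/\kappa$ times a fixed smooth function. Interior estimates on balls of radius $\kappa$ give
\be
|\varphi|+\kappa|\nabla\varphi|+\kappa^2\|\nabla\nabla\varphi\|\le C\bigl(\kappa^{-d}\|\varphi\|_{L^1}+\kappa\bigr)\le C\kappa^{1-2d},
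\ee
from which (\ref{poly}) follows.

\end{document}
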